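\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\angles}[1]{\langle #1 \rangle}
\newcommand{\br}{\mathbb{R}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\dsigma}{\,\mathrm{d}\sigma}
\newcommand{\domega}{\,\mathrm{d}\omega}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Two-weight bounds via an extremal function]{Two-weight $L^p\to L^q$ bounds for positive dyadic operators with $0<q<1$: a short proof via an extremal function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Two-weight norm inequalities, positive dyadic operators, Carleson condition, extremal functions}
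\subjclass[2020]{42B25, 42B35, 47G40}

\begin{abstract}
For $0<q<1<p<\infty$, H\"anninen and Verbitsky showed that a positive dyadic operator is bounded from $L^p(\sigma)$ to $L^q(\omega)$ exactly when some auxiliary family of coefficients satisfies a $\sigma$-Carleson condition and an $\omega$-integrability condition. We give a short proof of this theorem, for arbitrary locally finite measures and with explicit constants. The auxiliary family is given by one formula in terms of a function at which the operator attains its norm. The proof needs only the inequalities of H\"older and Jensen, the dyadic maximal inequality, and the reflexivity of $L^p$. Their second characterization, by factorization, is obtained along the same lines, including its endpoint case $p=1$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}
\begin{tabular}{c l}
$\cd$ & The dyadic cubes of $\br^d$.\\
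$\cq$ & The cubes $Q\in\cd$ for which $\lambda_Q$, $\sigma(Q)$, $\omega(Q)$ are all positive.\\
$\angles{g}^\mu_Q$ & The mean value $\mu(Q)^{-1}\int_Q g\,\mathrm{d}\mu$.\\
$M^\mu g$ & The maximal function $\sup_{Q\in\cd:\,\mu(Q)>0}\angles{\abs{g}}^\mu_Q 1_Q$.\\
$Tg$ & The function $T_\lambda(g\sigma)$ defined in \eqref{eq:operator}.\\
$N$ & The least constant in \eqref{eq:inequality}, possibly infinite.\\
$p'$ & The conjugate exponent $\frac{p}{p-1}$.\\
$r$ & The exponent $\frac{(p-1)q}{p-q}$; here $0<r<q$ when $0<q<1<p$.
\end{tabular}
\smallskip

Sums and suprema over cubes run through $\cq$ unless another range is shown. We set $0\cdot\infty:=0$, and $0^{-s}:=\infty$, $\infty^{-s}:=0$ for $s>0$.

\section{Introduction}
Fix locally finite Borel measures $\sigma$ and $\omega$ on $\br^d$ and non-negative reals $\{\lambda_Q\}_{Q\in\cd}$. We are concerned with the operator
\begin{equation}\label{eq:operator}
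Tg:=T_\lambda(g\sigma):=\sum_Q\lambda_Q\angles{g}^\sigma_Q1_Q
\end{equation}
and with the least constant $N$ such that
\begin{equation}\label{eq:inequality}
\norm{Tg}_{L^q(\omega)}\le N\norm{g}_{L^p(\sigma)}\quad\text{for all $g\in L^p(\sigma)$.}
\end{equation}
It is enough to consider $g\ge0$, and the cubes outside $\cq$ have no effect on \eqref{eq:inequality}. If $\cq$ is empty, all the quantities below vanish. We therefore assume that it is not, so that $N>0$.

Inequality \eqref{eq:inequality} is governed by testing conditions when $1<p\le q<\infty$ \cite{ntv,lsu}, and by two Wolff potential conditions when $1<q<p<\infty$ \cite{cov2004,tanaka}. For $0<q<1<p<\infty$, the results closest to this paper are these:
\begin{itemize}
\item Cascante, Ortega, and Verbitsky \cite{cov2006} found a Wolff potential criterion for coefficients that satisfy a bounded oscillation condition.
\item H\"anninen and Verbitsky \cite{hv} gave two criteria valid for all measures and all coefficients. In \cite{hv2} they obtained a simpler one under an $A_\infty$ assumption.
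\item Kanjilal \cite{kanjilal} determined the best constants in the Wolff potential criterion for the Hardy operator on trees.
\end{itemize}

Our purpose is to give a direct proof of the main theorem of \cite{hv}. To a family $a=\{a_Q\}_{Q\in\cq}$ of positive reals we attach a Carleson constant and a potential,
\begin{equation*}
A(a):=\sup_P\frac1{\sigma(P)}\sum_{Q\subseteq P}a_Q^{-1}\sigma(Q),\qquad
W_a:=\sum_Q\lambda_Q^{p'}\Big(\frac{\omega(Q)}{\sigma(Q)}\Big)^{p'-1}a_Q^{p'-1}1_Q,
\end{equation*}
and we put
\begin{equation*}
B(a):=A(a)^{\frac1p}\Big(\int W_a^{r}\domega\Big)^{\frac{p-q}{pq}},\qquad r=\frac{(p-1)q}{p-q}.
\end{equation*}
With unspecified constants depending on $p$ and $q$, the following is \cite[Theorem 1.1]{hv}.

\begin{theorem}[Auxiliary coefficients]\label{thm:main}
Suppose that $0<q<1<p<\infty$.
\begin{enumerate}[label=(\roman*)]
\item (Sufficiency) $N\le p'B(a)$ for all families $a$ of positive reals.
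\item (Necessity) $B(a)\le 4^{\frac{1-q}{pq}}N$ for some family $a$ of positive reals.
\end{enumerate}
\end{theorem}

The only earlier proof known to us is the one in \cite{hv}. It first derives Theorem \ref{thm:factorization} below from Maurey's factorization theorem \cite{maurey}. It then converts that criterion into Theorem \ref{thm:main}, and back, through further auxiliary families. The conversion uses two instances of the Cohn--Verbitsky factorization of discrete Littlewood--Paley spaces \cite{cohn}, a norm equivalence from \cite{cov2004}, and summation by parts.

None of these steps is needed here. Assertion (i) is two applications of H\"older's inequality followed by the Carleson embedding. For (ii), we take a function $f\ge0$ at which $T$ attains its norm and define
\begin{equation}\label{eq:choice}
a_Q^{-1}:=\lambda_Q\frac{\omega(Q)}{\sigma(Q)}\,\angles{f^{1-p}}^\sigma_Q\,\angles{(Tf)^{q-1}}^\omega_Q.
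\end{equation}
The Carleson condition on a cube $P$ is then the first-order condition for the maximum, in the direction $1_Pf^{1-p}$. Jensen's inequality bounds $W_a$ pointwise in terms of $Tf$ and a maximal function of it.

The argument also gives the second characterization, \cite[Theorem 1.2]{hv}, which plays no part in our proof of the first. For a factorization $\lambda_Q=b_Qc_Q$, $Q\in\cq$, into positive reals, write
\begin{equation*}
F(b,c):=\Big\lVert\sup_Qb_Q1_Q\Big\rVert_{L^{\frac q{1-q}}(\omega)}\Big\lVert\sum_Qc_Q\frac{\omega(Q)}{\sigma(Q)}1_Q\Big\rVert_{L^{p'}(\sigma)}.
\end{equation*}

\begin{theorem}[Factorization]\label{thm:factorization}
Suppose that $0<q<1\le p<\infty$.
\begin{enumerate}[label=(\roman*)]
\item (Sufficiency) $N\le F(b,c)$ for all factorizations of $\lambda$.
\item (Necessity) $F(b,c)\le4^{\frac{1-q}q}N$ for some factorization of $\lambda$.
\end{enumerate}
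\end{theorem}

\begin{remark}[Sources of the ideas]
The ingredients have the following precedents.
\begin{enumerate}[label=(\alph*)]
\item The sufficiency proof follows the scheme of \cite{cov2006}. For the Hardy operator on trees, the same two applications of H\"older's inequality appear in \cite[Section 2]{kanjilal}.
\item Obtaining a test function from an extremal problem is the classical idea behind the converse of Schur's test; see \cite{gagliardo,howard,sinnamon}. Maximizing a concave functional is also a standard way to produce a Maurey density, and in Lemma \ref{lem:extremal} the function $(Tf)^q/N^q$ is such a density. No novelty is claimed for that lemma.
\item Averaging the reciprocal of a balayage to produce a Carleson measure is a device known from \cite{amar,cohn}. In \eqref{eq:choice}, the function $f^{p-1}$ has the role of the balayage.
\item Controlling $\omega$-averages of a negative power by Jensen's inequality and the maximal function is taken from \cite[Section 3.1]{hv}.
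\end{enumerate}
What we add is the choice \eqref{eq:choice}, in which one extremal function takes care of both measures at once.
\end{remark}

Section \ref{sec:preliminaries} recalls three textbook inequalities. Section \ref{sec:main} contains the whole proof of Theorem \ref{thm:main}, and Section \ref{sec:factorization} that of Theorem \ref{thm:factorization}. We do not revisit the scale of Wolff potential conditions studied in \cite{hv}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Jensen's inequality}
If $0<\mu(Q)<\infty$, $g\ge0$, and $\alpha,\beta>0$, then the monotonicity of power means gives
\begin{equation}\label{eq:jensen}
\big(\angles{g^{-\alpha}}^\mu_Q\big)^{-\frac1\alpha}\le\big(\angles{g^\beta}^\mu_Q\big)^{\frac1\beta}.
\end{equation}

\subsection{The maximal inequality and the Carleson embedding}
For a locally finite Borel measure $\mu$ and $1<s<\infty$, Doob's inequality states that
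\begin{equation}\label{eq:doob}
\norm{M^\mu g}_{L^s(\mu)}\le s'\norm{g}_{L^s(\mu)}.
\end{equation}
We include the usual deduction of the Carleson embedding, because the supremum defining $A(a)$ is only over $\cq$.

\begin{lemma}[Carleson embedding]\label{lem:carleson}
For $1<p<\infty$ and $g\ge0$,
\begin{equation*}
\sum_Q\big(\angles{g}^\sigma_Q\big)^pa_Q^{-1}\sigma(Q)\le(p')^pA(a)\norm{g}_{L^p(\sigma)}^p.
\end{equation*}
\end{lemma}
\begin{proof}
It suffices to sum over a finite subcollection of $\cq$. Among its cubes with $\angles{g}^\sigma_Q>t$, the maximal ones are disjoint and lie in $\{M^\sigma g>t\}$. Hence the sum of $a_Q^{-1}\sigma(Q)$ over all its cubes with $\angles{g}^\sigma_Q>t$ is at most $A(a)\sigma(\{M^\sigma g>t\})$. Integrate against $pt^{p-1}\,\mathrm{d}t$ and use \eqref{eq:doob}.
\end{proof}

\section{Characterization by auxiliary coefficients}\label{sec:main}
In this section $0<q<1<p<\infty$.

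\subsection{Sufficiency}
Assume that $B(a)<\infty$. Given $0\le g\in L^p(\sigma)$, let
\begin{equation*}
G:=\sum_Q\big(\angles{g}^\sigma_Q\big)^p\frac{\sigma(Q)}{a_Q\,\omega(Q)}1_Q.
\end{equation*}
Since $\frac{p'-1}{p'}=\frac1p$, H\"older's inequality for sums gives $Tg\le G^{1/p}W_a^{1/p'}$ pointwise. H\"older's inequality with the exponents $\frac pq$ and $\frac p{p-q}$ then gives
\begin{equation*}
\int(Tg)^q\domega\le\Big(\int G\domega\Big)^{\frac qp}\Big(\int W_a^r\domega\Big)^{\frac{p-q}p}.
\end{equation*}
By Lemma \ref{lem:carleson}, $\int G\domega\le(p')^pA(a)\norm{g}^p_{L^p(\sigma)}$. Thus $N\le p'B(a)$, which is Theorem \ref{thm:main}(i).

\subsection{An extremal function}
\begin{lemma}[First-order condition]\label{lem:extremal}
If $N<\infty$, there is $f\ge0$ with $\norm{f}_{L^p(\sigma)}=1$ such that $u:=Tf$ satisfies $\int u^q\domega=N^q$ and
\begin{equation}\label{eq:firstorder}
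\sum_Q\lambda_Q\omega(Q)\angles{h}^\sigma_Q\angles{u^{q-1}}^\omega_Q\le N^q\int f^{p-1}h\dsigma\quad\text{for all $0\le h\in L^p(\sigma)$.}
\end{equation}
\end{lemma}
\begin{proof}
On the non-negative functions in $L^p(\sigma)$, the functional $J(g):=\int(Tg)^q\domega$ is concave. It is also continuous, since $\abs{s^q-t^q}\le\abs{s-t}^q$ yields
\begin{equation*}
\abs{J(g_1)-J(g_2)}\le N^q\norm{g_1-g_2}^q_{L^p(\sigma)}.
\end{equation*}
So the nested non-empty sets $\{g\ge0:\norm{g}_{L^p(\sigma)}\le1,\ J(g)\ge N^q-\frac1n\}$ are bounded, closed, and convex. By reflexivity they are weakly compact and have a common point $f$. Necessarily $J(f)=N^q$ and $\norm{f}_{L^p(\sigma)}=1$.

For $t>0$, inequality \eqref{eq:inequality} applied to $f+th$ gives
\begin{equation*}
\int\frac{(u+t\,Th)^q-u^q}{t}\domega\le N^q\,\frac{\big(\int(f+th)^p\dsigma\big)^{q/p}-1}{t}.
\end{equation*}
Let $t\downarrow0$. The right side tends to $qN^q\int f^{p-1}h\dsigma$ by dominated convergence. By concavity, the non-negative integrand on the left increases to $qu^{q-1}Th$; with our conventions, this is true also where $u=0$. Monotone convergence gives $\int u^{q-1}Th\domega\le N^q\int f^{p-1}h\dsigma$, and expanding $Th$ gives \eqref{eq:firstorder}.
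\end{proof}

\subsection{Necessity}
If $N=\infty$, any family will do. Otherwise take $f$ and $u$ from Lemma \ref{lem:extremal} and define $a_Q^{-1}$ by \eqref{eq:choice}, that is,
\begin{equation*}
a_Q^{-1}\sigma(Q)=\lambda_Q\omega(Q)\angles{f^{1-p}}^\sigma_Q\angles{u^{q-1}}^\omega_Q.
\end{equation*}
These numbers lie in $(0,\infty]$, because $f$ is finite $\sigma$-a.e.\ and $u$ is finite $\omega$-a.e.

First, we verify the Carleson condition. For $P\in\cq$ and $\varepsilon>0$, the bounded function $h:=1_P(f+\varepsilon)^{1-p}$ belongs to $L^p(\sigma)$ and satisfies $f^{p-1}h\le1_P$. Insert it in \eqref{eq:firstorder}, keep only the cubes $Q\subseteq P$, and let $\varepsilon\downarrow0$. By monotone convergence,
\begin{equation*}
\sum_{Q\subseteq P}a_Q^{-1}\sigma(Q)\le N^q\sigma(P).
\end{equation*}
In particular $a_P^{-1}<\infty$. So $a$ is a family of positive reals, and $A(a)\le N^q$.

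Next, we estimate the potential. Let $v:=(M^\omega(u^{q/2}))^{2/q}$. By \eqref{eq:doob} with $s=2$, and by \eqref{eq:jensen},
\begin{equation}\label{eq:v}
\int v^q\domega\le4N^q\qquad\text{and}\qquad\big(\angles{u^{q-1}}^\omega_Q\big)^{-1}\le v^{1-q}\quad\text{on $Q$.}
\end{equation}
Inequality \eqref{eq:jensen} also gives $(\angles{f^{1-p}}^\sigma_Q)^{-\frac1{p-1}}\le\angles{f}^\sigma_Q$. Since $p'-1=\frac1{p-1}$, we get
\begin{equation*}
W_a=\sum_Q\lambda_Q\big(\angles{f^{1-p}}^\sigma_Q\angles{u^{q-1}}^\omega_Q\big)^{-\frac1{p-1}}1_Q
\le v^{\frac{1-q}{p-1}}\sum_Q\lambda_Q\angles{f}^\sigma_Q1_Q=v^{\frac{1-q}{p-1}}\,u.
\end{equation*}
Now $r\,\frac{1-q}{p-1}=q-r$ and $1-\frac rq=\frac{1-q}{p-q}$. Therefore, by H\"older's inequality,
\begin{equation*}
\int W_a^r\domega\le\int u^rv^{q-r}\domega\le(N^q)^{\frac rq}(4N^q)^{1-\frac rq}=4^{\frac{1-q}{p-q}}N^q.
\end{equation*}
Altogether,
\begin{equation*}
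B(a)\le N^{\frac qp}\cdot4^{\frac{1-q}{pq}}N^{\frac{p-q}p}=4^{\frac{1-q}{pq}}N,
\end{equation*}
and Theorem \ref{thm:main} is proved.\qed

\section{Characterization by factorization}\label{sec:factorization}
In this section $0<q<1\le p<\infty$. For non-negative $c_Q$ and $g$, Tonelli's theorem gives
\begin{equation}\label{eq:tonelli}
\int\sum_Qc_Q\angles{g}^\sigma_Q1_Q\domega=\int g\,\sum_Qc_Q\frac{\omega(Q)}{\sigma(Q)}1_Q\dsigma.
\end{equation}

\subsection{Sufficiency}
If $\lambda_Q=b_Qc_Q$ and $g\ge0$, then
\begin{equation*}
Tg\le\Big(\sup_Qb_Q1_Q\Big)\sum_Qc_Q\angles{g}^\sigma_Q1_Q.
\end{equation*}
By H\"older's inequality, $\norm{Tg}_{L^q(\omega)}$ is at most the $L^{\frac q{1-q}}(\omega)$ norm of the first factor times the $L^1(\omega)$ norm of the second. Applying H\"older's inequality to the right side of \eqref{eq:tonelli}, we obtain $N\le F(b,c)$.

\subsection{Necessity}
We may assume that $N<\infty$. All we need is a function $u\ge0$ such that $\int u^q\domega=N^q$ and
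\begin{equation}\label{eq:density}
\sum_Q\lambda_Q\omega(Q)\angles{h}^\sigma_Q\angles{u^{q-1}}^\omega_Q\le N^q\norm{h}_{L^p(\sigma)}\quad\text{for all $0\le h\in L^p(\sigma)$.}
\end{equation}
For $p>1$ it is provided by Lemma \ref{lem:extremal} and H\"older's inequality. For $p=1$ it is constructed in the next subsection.

The averages $\angles{u^{q-1}}^\omega_Q$ are positive, and $h=1_Q$ shows that they are finite. Put
\begin{equation*}
b_Q:=\big(\angles{u^{q-1}}^\omega_Q\big)^{-1},\qquad c_Q:=\lambda_Q\angles{u^{q-1}}^\omega_Q.
\end{equation*}
The estimates \eqref{eq:v} used only $\int u^q\domega=N^q$, and they bound the first factor of $F(b,c)$ by $(4N^q)^{\frac{1-q}q}$. By \eqref{eq:tonelli}, \eqref{eq:density}, and duality, the second factor is at most $N^q$. Hence $F(b,c)\le4^{\frac{1-q}q}N$.

\subsection{The endpoint $p=1$}
As $L^1(\sigma)$ need not be reflexive, we look for the maximizer in $L^q(\omega)$ instead. Choose $f_n\ge0$ with $\norm{f_n}_{L^1(\sigma)}\le1$ such that $u_n:=Tf_n$ satisfies $\int u_n^q\domega\to N^q$.

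Let $s,t\ge0$ with $s+t>0$. On the interval $(0,s+t]$, the second derivative of $x^q$ is at most $-q(1-q)(s+t)^{q-2}$. Consequently,
\begin{equation*}
\frac{q(1-q)}8(s-t)^2(s+t)^{q-2}\le\Big(\frac{s+t}2\Big)^q-\frac{s^q+t^q}2.
\end{equation*}
Take $s=u_m$ and $t=u_n$, and integrate. Since $\int(\frac{u_m+u_n}2)^q\domega\le N^q$, we find that
\begin{equation*}
D_{m,n}:=\int(u_m-u_n)^2(u_m+u_n)^{q-2}\domega\to0\quad\text{as $m,n\to\infty$.}
\end{equation*}
By H\"older's inequality,
\begin{equation*}
\int\abs{u_m-u_n}^q\domega\le D_{m,n}^{\frac q2}\Big(\int(u_m+u_n)^q\domega\Big)^{1-\frac q2}\le D_{m,n}^{\frac q2}(2N^q)^{1-\frac q2}.
\end{equation*}
Thus $u_n$ converges in $L^q(\omega)$ to some $u\ge0$ with $\int u^q\domega=N^q$. Applying \eqref{eq:inequality} to $f_n+th$ and letting $n\to\infty$, we get
\begin{equation*}
\int(u+t\,Th)^q\domega\le N^q\big(1+t\norm{h}_{L^1(\sigma)}\big)^q\quad\text{for $t>0$.}
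\end{equation*}
Subtract $N^q$, divide by $t$, and let $t\downarrow0$ as in Lemma \ref{lem:extremal}. This gives \eqref{eq:density} and finishes the proof of Theorem \ref{thm:factorization}.\qed

\end{document}
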